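\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\qed}{\mbox{$\Diamond$}\vspace{\baselineskip}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newenvironment{proof}{\noindent {\bf Proof:}}{{\qed}}

\begin{document}
\title{On the log-concavity of the numbers of permutations with $k$ generalized descents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized Eulerian numbers $A_d(n,k)$ of De Mari and Shayman are unimodal in $k$ for all $d$, and log-concave for $d=1$ and $d=n-1$. We prove that there is a constant $c>0$ so that, for large $n$, they are exponentially far from being log-concave if $2\leq d\leq cn$, and are log-concave if $d\geq n-cn/\log^2 n$. We also find $A_d(n,k)$ up to a factor $e^{o(n)}$ in the range of $k$ where the failure is detected.
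\end{abstract}

\section{Introduction}
Fix integers $1\leq d<n$, and consider a permutation $p=p_1p_2\cdots p_n$. A pair of positions $(i,j)$ is called a {\em $d$-descent} of $p$ if $i<j\leq i+d$ and $p_i>p_j$. For instance, $p=31524$ has three 2-descents, namely $(1,2)$, $(3,4)$ and $(3,5)$, while its inversion $(1,4)$ is too long to be counted. Let $A_d(n,k)$ be the number of permutations of length $n$ with exactly $k$ $d$-descents. For $d=1$ these are the Eulerian numbers, and for $d=n-1$ they count permutations by inversions. In both cases \cite{stanley} the sequence is log-concave, meaning that
\begin{equation}\label{lc}
A_d(n,k-1)\cdot A_d(n,k+1)\leq A_d(n,k)^2
\end{equation}
for all $k$. De Mari and Shayman \cite{dms} identified the $A_d(n,k)$ with the even Betti numbers of a smooth Hessenberg variety, and deduced from the hard Lefschetz theorem that they are unimodal for every $d$. Central limit theorems for them are due to B\'ona \cite{bona} and Pike \cite{pike}. Other log-concavity questions for Hessenberg varieties are studied in \cite{ckl,kafidov}.

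This leaves the problem of deciding for which $d$ unimodality can be improved to log-concavity. It is not possible for all $d$, as the numbers $A_2(5,k)$ are $1,4,17,38,38,17,4,1$. We know of no earlier result on this problem in which both $d$ and $n-d$ grow.

We will show that for large $n$, inequality (\ref{lc}) fails for some $k$ whenever $2\leq d\leq cn$, and holds for all $k$ whenever $d\geq n-cn/\log^2n$. So the largest $d$ for which log-concavity fails is of order $n$. We do not settle the values of $d$ between these two ranges. The failure comes from an asymptotic formula, which shows that a new family of permutations enters the count each time $k$ passes a multiple of
\[D=\binom{d+1}{2}.\]
In particular, the number of indices violating (\ref{lc}) tends to infinity if $d\geq 2$ and $d=o(n)$. We will often use that $d^2/2<D\leq d^2$.

\section{The drops of a permutation}
Throughout this section, $p$ is a permutation with $k$ $d$-descents, and $0<\delta\leq 1/8$. Our goal is to delete a few entries of $p$, and to cut the rest into a few blocks, so that every inversion inside a block is a $d$-descent.

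\begin{definition}
A position is {\em heavy} if it belongs to more than $\delta d$ of the $d$-descents of $p$, and {\em light} otherwise. A {\em drop} is a pair $(i,j)$ of light positions with $j>i+d$ and $p_i>p_j$.
\end{definition}

A drop is not a $d$-descent, but it forces many of them.

\begin{proposition}\label{cost}
If $(i,j)$ is a drop, then $p$ has at least $(1-4\delta)D$ $d$-descents with both positions strictly between $i$ and $j$.
\end{proposition}
\begin{proof}
Fix $s$ with $1\leq s\leq d$. There are at least $s$ positions strictly between $i$ and $j$, so they split into $s$ nonempty arithmetic progressions of difference $s$. Each progression has its first term $a$ in $[i+1,i+s]$ and its last term $b$ in $[j-s,j-1]$. As $i$ and $j$ are light, at most $\delta d$ progressions have $p_a<p_i$, and at most $\delta d$ have $p_b>p_j$. All others satisfy $p_a>p_i>p_j>p_b$, so each of them contains two consecutive terms forming an inversion. This gives at least $s-2\delta d$ inversions of the form $(l,l+s)$. Summing over $s$, we get at least $D-2\delta d^2\geq(1-4\delta)D$ $d$-descents.
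\end{proof}

\begin{lemma}\label{blocks}
There are an integer $t\geq0$, a partition of the positions into $t+1$ intervals, called blocks, and a set $S$ of at most $3k/(\delta d)$ positions with the following property. The number of inversions of $p$ whose two positions lie in the same block and outside $S$ is at most $k-(1-4\delta)tD$.
\end{lemma}
\begin{proof}
Set $j_0=1$. Given $j_{a-1}$, consider the drops $(i,j)$ with $i\geq j_{a-1}$. If there are none, stop. Otherwise let $(i_a,j_a)$ be the one with the smallest $j$ and, subject to that, the largest $i$. Say we obtain $t$ drops. The blocks are $[j_0,j_1),\ldots,[j_{t-1},j_t),[j_t,n]$. By construction, no block contains a drop.

Let $S$ consist of the heavy positions and all positions in the open intervals $(i_a,j_a)$. These intervals are disjoint, so by Proposition~\ref{cost} at least $(1-4\delta)tD$ of the $d$-descents lie inside $S$. An inversion inside a block and outside $S$ joins two light positions and is not a drop, so it is a $d$-descent. This proves the bound on inversions, and also shows that $t\leq 2k/D$.

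It remains to bound $|S|$. No light position $l$ satisfies $i_a+d<l<j_a-d$. Indeed, if $p_l<p_{i_a}$, then $(i_a,l)$ would be a drop, and otherwise $(l,j_a)$ would be one. Both contradict the choice of $(i_a,j_a)$. So $S$ has at most $2dt\leq 8k/d\leq k/(\delta d)$ light positions. The number of heavy positions is at most $2k/(\delta d)$.
\end{proof}

\section{The growth of $A_d(n,k)$}
For real $u\geq0$, let
\[B(n,u)=\prod_{i=1}^n\Bigl(1+\frac ui\Bigr).\]
This increases with $u$. If $u$ is an integer, then $B(n,u)=\binom{n+u}{n}$ counts the sequences of $n$ nonnegative integers with sum at most $u$.

In this section $n\to\infty$, the positive integer $r$ is fixed, and $d=d(n)$ and $k=k(n)$ satisfy
\begin{equation}\label{range}
d=o(n),\qquad 0\leq k\leq rD.
\end{equation}

We begin with a lower bound. The {\em code} of a permutation is the sequence whose $i$th term is the number of $d$-descents ending at position $i$. Every integer sequence with $0\leq c_i\leq\min(i-1,d)$ is a code. To see this, choose distinct real numbers from left to right so that exactly $c_i$ of the preceding $\min(i-1,d)$ numbers exceed the $i$th one. In particular, the sequence $A_d(n,k)$ has no internal zeros.

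\begin{proposition}\label{codes}
Split the $n$ positions into at most $3(r+1)$ intervals. Let $b_i$ be the smaller of $d$ and the number of positions preceding $i$ in its interval. For integers $0\leq u\leq rD$, there are at least $e^{-o(n)}B(n,u)$ integer sequences with $0\leq c_i\leq b_i$ and $\sum c_i=u$.
\end{proposition}
\begin{proof}
We first count the sequences with $0\leq c_i\leq b_i$ and sum {\em at most} $u$. Take any sequence counted by $B(n,u)$, and reduce its $i$th term modulo $b_i+1$. The original sequence is determined by the remainders and the quotients $a_i$, which satisfy $\sum(b_i+1)a_i\leq u$. For any $\lambda>0$, the number of such sequences of quotients is at most
\[e^{\lambda u/d}\prod_{i=1}^n\bigl(1-e^{-\lambda(b_i+1)/d}\bigr)^{-1}.\]
Each value $b_i<d$ occurs at most once in each interval, and comparison with an integral gives $-\sum_{j\geq1}\log(1-e^{-\lambda j/d})\leq\pi^2d/(6\lambda)$. So the logarithm of our bound is at most
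\[\lambda rd+\frac{(r+1)\pi^2d}{2\lambda}-n\log(1-e^{-\lambda}).\]
As $d=o(n)$ and $\lambda$ is arbitrary, there are $e^{o(n)}$ sequences of quotients. Hence there are at least $e^{-o(n)}B(n,u)$ sequences of remainders.

Now $\prod_i(1+q+\cdots+q^{b_i})$ is symmetric and unimodal, as each of its factors is \cite{stanley}. Its degree is $(1-o(1))nd$, which exceeds $2u$ for large $n$. So the coefficient of $q^u$ is the largest among the first $u+1$ coefficients. Since $u+1=e^{o(n)}$, the claim follows.
\end{proof}

\begin{lemma}\label{lower}
Assume {\rm(\ref{range})}. For all integers $0\leq t\leq k/D$ we have
\[A_d(n,k)\geq e^{-o(n)}(t+1)^nB(n,k-tD).\]
\end{lemma}
\begin{proof}
Split the positions into $t+1$ blocks whose lengths differ by at most one. Split each block into a head of length $d$, a body, and a tail of length $d$. Distribute the $(t+1)d$ smallest values among the heads, and the $(t+1)d$ largest values among the tails, in some fixed way. The number of ways to distribute the other $n-o(n)$ values among the bodies is a central multinomial coefficient, so it is $e^{-o(n)}(t+1)^n$.

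However we order the values within the $3(t+1)$ parts, no $d$-descent joins two different parts of one block. There are exactly $D$ pairs at distance at most $d$ across each of the $t$ boundaries between blocks. These pairs go from a tail to a head, so all of them are $d$-descents. Thus we need exactly $k-tD$ further $d$-descents within the parts. Counting the codes of the parts by Proposition~\ref{codes} completes the proof.
\end{proof}

\begin{example}{\em
Let $n=10$, $d=2$ and $t=1$. With all parts increasing, the construction can give $1\,2\,6\,7\,8\,3\,4\,5\,9\,10$. Its $D=3$ 2-descents are $(4,6)$, $(5,6)$ and $(5,7)$.}
\end{example}

Lemma~\ref{blocks} will show that this construction gives the right exponential order. We use the function
\[s(y)=\int_0^1\log\Bigl(1+\frac yx\Bigr)dx=(1+y)\log(1+y)-y\log y .\]
Comparing the sum with the integral gives $\log B(n,u)\leq ns(u/n)$. By Stirling's formula, the two sides differ by $O(\log n)$ for integers $0\leq u\leq rn^2$.

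\begin{theorem}\label{growth}
Assume {\rm(\ref{range})}, and suppose that the fractional part of $k/D$ is at most $1-\eta$ for some fixed $\eta>0$. Then
\[\log A_d(n,k)=\max_{0\leq t\leq k/D}\ \log\left((t+1)^n\binom{n+k-tD}{n}\right)+o(n),\]
where $t$ runs over integers.
\end{theorem}
\begin{proof}
Only the upper bound is left to prove, and we may assume $k\geq1$. Fix $0<\varepsilon<\eta$ with $2(r+1)\sqrt\varepsilon\leq1$, and apply Lemma~\ref{blocks} with $\delta=\varepsilon/(8r)$. As $(1-4\delta)t\leq k/D$, we have $t\leq2r$, and so $t\leq k/D+\varepsilon$. Our condition on the fractional part then gives $t\leq k/D$. Therefore the number $u=k-(1-4\delta)tD$ satisfies $4\delta k\leq u\leq k$.

A permutation is determined by its inversion table. So $p$ is determined by the following data: the blocks, the set $S$, the entries in the positions of $S$, the block to which each other value belongs, and the inversion tables of the blocks after $S$ is deleted. For given $t$ and $x=|S|$, the number of possible data is at most
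\[n^t\binom nx n^x(t+1)^nB(n-x,u)\leq n^t\binom nx\Bigl(\frac{n^2}{u}\Bigr)^x(t+1)^nB(n,u).\]
Let $z=k/d$, so that $z\leq rd=o(n)$. Then $x\leq3z/\delta=o(n)$, and $u\geq4\delta z^2/r$. Hence $\binom nx=e^{o(n)}$ and
\[x\log\frac{n^2}{u}\leq\frac{3z}{\delta}\log\frac{rn^2}{4\delta z^2}=o(n).\]
Summing over $t$ and $x$, we get
\begin{equation}\label{upper}
A_d(n,k)\leq e^{o(n)}\max_{0\leq t\leq k/D}(t+1)^nB(n,k-tD+4\delta tD).
\end{equation}

We still have to remove the summand $4\delta tD\leq\varepsilon D$ when $t\geq1$. Write $w=k-tD$. If $n+w\geq\sqrt\varepsilon D$, then $(n+w)/(w+i)\leq n/i$ gives
\[\frac{B(n,w+\varepsilon D)}{B(n,w)}=\prod_{i=1}^n\Bigl(1+\frac{\varepsilon D}{w+i}\Bigr)\leq B(n,\sqrt\varepsilon\,n)\leq e^{ns(\sqrt\varepsilon)}.\]
If $n+w<\sqrt\varepsilon D$, then, as $k\geq D$,
\[(t+1)^nB(n,w+\varepsilon D)\leq\frac{\bigl(2(r+1)\sqrt\varepsilon D\bigr)^n}{n!}\leq\frac{k^n}{n!}\leq B(n,k),\]
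and this is the term with $t=0$. So the maximum in (\ref{upper}) exceeds $\max_t(t+1)^nB(n,k-tD)$ by a factor of at most $e^{ns(\sqrt\varepsilon)}$. Since $s(\sqrt\varepsilon)\to0$ as $\varepsilon\to0$, we are done.
\end{proof}

The next corollary extends the familiar growth rate $k+1$ of the Eulerian numbers.

\begin{corollary}\label{fixed}
For fixed $d$ and $k$, we have $A_d(n,k)^{1/n}\to\lfloor k/D\rfloor+1$. So if $d\geq2$ and $t\geq1$ are fixed, then {\rm(\ref{lc})} fails at $k=tD-1$ for all large $n$.
\end{corollary}
\begin{proof}
Take $\eta=1/D$ in Theorem~\ref{growth}. If $d\geq2$, then $D\geq3$, so the growth rates at $tD-2$, $tD-1$ and $tD$ are $t$, $t$ and $t+1$.
\end{proof}

\section{A factorization for large $d$}
Now let $m=n-d-1$, and assume that $m=o(n/\log^2n)$. Call the first $m$ positions {\em left}, the last $m$ positions {\em right}, and the other $M=n-2m$ positions {\em middle}. Left and right positions are called {\em outer}. A pair of positions at distance more than $d$ consists of a left and a right position. Write $[j]=1+q+\cdots+q^{j-1}$.

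Let $Y$ be the number of $d$-descents involving an outer position, and let $Y'$ be the number of inversions involving an outer position. Both numbers depend only on the assignment of values to the outer positions. The remaining $d$-descents are just the inversions of the middle part. So we have the following.

\begin{proposition}\label{factor}
With the sums of $q^Y$ and $q^{Y'}$ taken over all assignments of distinct values to the outer positions,
\[\sum_kA_d(n,k)q^k=[1][2]\cdots[M]\sum q^{Y},\qquad\sum q^{Y'}=[M+1]\cdots[n].\]
\end{proposition}

\begin{example}{\em
For $n=4$ and $d=2$, the first product is $(1+q)(1+2q+6q^2+2q^3+q^4)$. It has log-concave coefficients, though its second factor does not.}
\end{example}

So we cannot treat the two factors separately. We will show instead that the first factor smooths out the second one. We use exponential tilting and Fourier inversion; the Fourier approach to log-concavity of inversion counts appears in \cite{cjz}.

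Fix $q=e^{-\theta}\in(0,1]$. Let $U_1,\ldots,U_n$ be independent random variables, with $\Prob(U_j=a)=q^a/[j]$ for $0\leq a<j$, and put $X=U_1+\cdots+U_M$. Independently, choose an assignment with probability proportional to $q^Y$, so that $Y$ is a random variable. By Proposition~\ref{factor}, $\Prob(X+Y=k)$ is proportional to $A_d(n,k)q^k$. Let
\[v=\min\bigl(n,\,1/(1-q)\bigr),\]
with $v=n$ if $q=1$. In the rest of this section $n$ is large, and $c$ and $C$ denote positive absolute constants that may change from line to line.

\begin{proposition}\label{uj}
For $j\leq n$ and $a=1,2,3$, we have $\E U_j^a\leq Cqv^a$. For $n/4\leq j\leq n$ and $|\xi|\leq\pi$, the characteristic function $\varphi_j$ of $U_j$ satisfies
\begin{equation}\label{char}
|\varphi_j(\xi)|^2\leq(1+cqv^2\xi^2)^{-1}.
\end{equation}
Consequently, $cnqv^2\leq\Var X\leq Cnqv^2$.
\end{proposition}
\begin{proof}
If $v=n$, then $q\geq1/2$ and $U_j<v$, so the moment bounds are clear. Otherwise, use that $U_j$ is stochastically dominated by the untruncated geometric variable, whose $a$th moment is at most $Cq/(1-q)^a$.

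For (\ref{char}), we start from
\[1-|\varphi_j(\xi)|^2=\sum_{a,b}\Prob(U_j=a)\Prob(U_j=b)\bigl(1-\cos((a-b)\xi)\bigr).\]
If $q\leq1/2$, then $v\leq2$, and the term with $(a,b)=(0,1)$ is at least $cq\xi^2$, which suffices. If $q>1/2$, put $h=\lceil v/8\rceil$. Then $h<j$, $q^h\geq1/4$ and $v/32\leq[j]\leq v$. The terms with $a,b\leq h$ contribute at least
\[\frac1{16v^2}\left((h+1)^2-\frac{\sin^2((h+1)\xi/2)}{\sin^2(\xi/2)}\right)\geq c\min(v^2\xi^2,1).\]
Also, summing the geometric series gives $|\varphi_j(\xi)|\leq C/(v|\xi|)$. These two bounds together imply (\ref{char}). Letting $\xi\to0$ in (\ref{char}) shows that $\Var U_j\geq cqv^2$ for $j\geq n/4$, and the last claim follows.
\end{proof}

We will need the following special case of F\"ollmer's covariance estimate \cite{follmer}; see also \cite[Chapter 8]{georgii}. Let $y\in[0,1]^N$ be a random vector with a positive density. Suppose that changing one coordinate changes the conditional law of any other coordinate, given all the rest, by at most $1/(2N)$ in total variation. If a bounded function $F$ changes by at most $L$ whenever one coordinate is changed, then
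\begin{equation}\label{dob}
\Var F(y)\leq NL^2.
\end{equation}

\begin{lemma}\label{small}
Let $q=q(n)$ be such that $\E(X+Y)\geq1$. Then $nq\geq c$ and $\Var Y=o(\Var X)$. If $nq$ is bounded, then $\E Y\to0$.
\end{lemma}
\begin{proof}
First let $\theta\geq30(\log n)/n$. Call an assignment {\em bad} if some outer position forms $d$-descents with at least $M/2$ middle positions. If $(i,j)$ is an inversion with $j>i+d$, then every middle position forms a $d$-descent with $i$ or with $j$. So $Y=Y'$ unless the assignment is bad.

Given a bad assignment, take the first outer position that makes it bad. Make its entry the smallest one if the position is left, and the largest one if it is right, keeping the relative order of all other entries. This decreases both $Y$ and $Y'$ by at least $M/2-m\geq n/3$, and each assignment has at most $n^2$ preimages. So bad assignments have probability at most $n^2q^{n/3}\leq n^{-8}$, whether we use the weights $q^Y$ or $q^{Y'}$. The two weights agree on all other assignments.

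By Proposition~\ref{factor}, the law of $Y$ is therefore within $2n^{-8}$ of that of $U_{M+1}+\cdots+U_n$ in total variation. Both variables lie between $0$ and $n^2$, so
\[\E Y\leq Cmqv+O(n^{-6}),\qquad\Var Y\leq Cmqv^2+O(n^{-4}).\]
If $q\leq1/2$, then $v\leq2$, and $1\leq\E(X+Y)\leq Cnq+O(n^{-6})$. So $nq\geq c$ in any case. The other two claims now follow from Proposition~\ref{uj} and $m=o(n)$.

Now let $\theta<30(\log n)/n$. Then $q\to1$ and $\Var X\geq cn^3/\log^2n$, so it suffices to show that $\Var Y=O(mn^2)$. We may assume $m\geq1$. Generate a permutation by $n$ independent uniform points of $[0,1]$, and reweight by $q^Y$. This gives $Y$ the required law. Let $y\in[0,1]^{2m}$ consist of the outer points, let $I(y)$ count the $d$-descents with both positions outer, and let
\[h_y(x)=\#\{i\mbox{ left}:y_i>x\}+\#\{j\mbox{ right}:y_j<x\}.\]
Then $Y=I(y)+\sum_lh_y(x_l)$, where the $x_l$ are the middle points. Given $y$, these are independent, with density $\rho_y$ proportional to $e^{-\theta h_y}$. The density of $y$ itself is proportional to $e^{H(y)}$, where
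\[H(y)=-\theta I(y)+M\log\int_0^1e^{-\theta h_y(x)}dx.\]

Change two coordinates of $y$. The two changes add functions $g_1$ and $g_2$ to $h_y$, with $|g_1|,|g_2|\leq1$. The mixed second difference of $I$ is at most 2 in absolute value, and that of the logarithm of the integral is
\[\log\frac{\int e^{-\theta g_1}e^{-\theta g_2}\rho_y}{\int e^{-\theta g_1}\rho_y\cdot\int e^{-\theta g_2}\rho_y}=O(\theta^2).\]
So the mixed second differences of $H$ are $O(\theta+n\theta^2)=O((\log^2n)/n)$. Hence changing one coordinate multiplies the conditional density of another by $1+O((\log^2n)/n)=1+o(1/m)$, and (\ref{dob}) applies with $N=2m$.

Let $F(y)=\E(Y\mid y)=I(y)+M\int h_y\rho_y$. Changing one coordinate changes $I$ by at most $2m$, changes $h_y$ by at most 1, and multiplies $\rho_y$ by $1+O(\theta)$. As $0\leq h_y\leq2m$ and $m\theta\to0$, it changes $F$ by $O(n)$. Thus $\Var F=O(mn^2)$. Finally, $\Var(Y\mid y)\leq4m^2M$, so $\Var Y=O(mn^2)$ as claimed.
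\end{proof}

\section{The log-concavity of $A_d(n,k)$}
We first treat large $d$.

\begin{theorem}\label{large}
If $n-d=o(n/\log^2n)$, then the sequence $A_d(n,k)$ is log-concave in $k$ for all large $n$.
\end{theorem}
\begin{proof}
Suppose that (\ref{lc}) fails at some $k=k(n)\geq1$ for infinitely many $n$. Replacing each $p_i$ by $n+1-p_i$ shows that our sequence is symmetric. So we may assume that $k$ is in its first half, and choose $q\in(0,1]$ with $\E(X+Y)=k$. Put $P(l)=\Prob(X+Y=l)$. Then $P(k-1)P(k+1)>P(k)^2$. By Lemma~\ref{small}, we can pass to a subsequence on which $nq\to\lambda\in(0,\infty]$.

If $\lambda$ is finite, then $X$ converges to the Poisson distribution with mean $\lambda$, while $\E X\to\lambda$ and $\E Y\to0$. So $k=\lambda$ for large $n$, and $P(k-1)P(k+1)/P(k)^2\to k/(k+1)$, a contradiction.

If $\lambda=\infty$, let $\sigma^2=\Var X$. By Proposition~\ref{uj}, we have $\sigma\to\infty$ and
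\[\sigma^{-3}\sum_{j\leq M}\E|U_j-\E U_j|^3=O\bigl((nq)^{-1/2}\bigr).\]
So Lyapunov's theorem and Lemma~\ref{small} show that $Z=(X+Y-k)/\sigma$ converges to the standard normal distribution. By Fourier inversion,
\[\sigma^3\bigl(P(k-1)-2P(k)+P(k+1)\bigr)=\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}\sigma^2\bigl(2\cos(\xi/\sigma)-2\bigr)\,\E e^{i\xi Z}\,d\xi .\]
At least $n/2$ summands of $X$ satisfy (\ref{char}), so the integrand is bounded in absolute value by
\[\xi^2(1+c\xi^2/n)^{-n/4}\leq\xi^2(1+c\xi^2/8)^{-2}.\]
By dominated convergence, the right-hand side tends to $-\frac1{2\pi}\int\xi^2e^{-\xi^2/2}d\xi<0$. So $P(k-1)+P(k+1)<2P(k)$ for large $n$. This implies $P(k-1)P(k+1)<P(k)^2$, again a contradiction.
\end{proof}

For small $d$ we measure the failure of log-concavity as follows. Let $k_1<k_2<k_3$, and write $k_2=(1-\alpha)k_1+\alpha k_3$. We call this triple a {\em dent} of a real-valued function $f$ if its {\em depth}
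\[(1-\alpha)f(k_1)+\alpha f(k_3)-f(k_2)\]
is positive. Dents are {\em disjoint} if their open intervals $(k_1,k_3)$ are. If $\log A_d(n,\cdot)$ has a dent, then (\ref{lc}) fails for some $k$ in $(k_1,k_3)$. If this dent has depth $\gamma n$, then every log-concave sequence that dominates $A_d(n,\cdot)$ exceeds it at $k_2$ by a factor of at least $e^{\gamma n}$.

\begin{theorem}\label{dents}
For every positive integer $\ell$ there is $\gamma>0$ so that if $n$ is large and $2\leq d\leq\gamma n$, then $\log A_d(n,\cdot)$ has $\ell$ disjoint dents of depth at least $\gamma n$.
\end{theorem}
\begin{proof}
Suppose not. Then there is a sequence of pairs $(n,d)$, with $n\to\infty$ and $2\leq d=o(n)$, along which any $\ell$ disjoint dents include one of depth $o(n)$. We may assume that $D/n\to\tau\in[0,\infty]$.

First let $\tau=0$. Then the binomial coefficients in Theorem~\ref{growth} are $e^{o(n)}$. For $0\leq t<\ell$, take the triple
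\[tD,\qquad tD+\lfloor D/2\rfloor,\qquad(t+1)D.\]
At these points, $n^{-1}\log A_d(n,\cdot)$ tends to $\log(t+1)$, $\log(t+1)$ and $\log(t+2)$. As $D\geq3$, we have $\alpha\geq1/3$. So we get $\ell$ disjoint dents, of depths at least $\frac n3\log\frac{t+2}{t+1}-o(n)$, a contradiction.

Now let $\tau>0$, so that $D\to\infty$. If $\tau$ is finite, put $\psi(x)=s(\tau x)$ and $\kappa_n=0$. If $\tau=\infty$, put $\psi(x)=\log x$ and $\kappa_n=\log(eD/n)$. In both cases $\psi'$ is strictly decreasing on $(0,\infty)$ and tends to 0. Since $s(y)=\log(ey)+o(1)$ as $y\to\infty$, Theorem~\ref{growth} gives, for each fixed non-integer $x>0$,
\begin{equation}\label{limit}
\frac1n\log A_d(n,\lfloor xD\rfloor)-\kappa_n\ \longrightarrow\ f(x)=\max_{0\leq t<x}\bigl(\log(t+1)+\psi(x-t)\bigr).
\end{equation}
We regard $f$ as a function on the positive non-integers. Let $t(x)$ be an integer attaining the maximum. As $\psi'\to0$, any fixed $t$ is beaten by $t+1$ for large $x$. So $t(x)\to\infty$.

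We claim that $f$ has a dent to the right of any given $x_0>0$. Suppose it does not, and take non-integers $x_0<x<x'$. Near $x$, the function $f$ lies above the smooth function $\log(t(x)+1)+\psi(\,\cdot-t(x))$, with equality at $x$. The corresponding statement holds at $x'$. As there are no dents, the slope of the chord over $[x,x']$ is at most that of a short chord ending at $x$, and at least that of a short chord starting at $x'$. Letting the short chords shrink, we get
\[\psi'(x-t(x))\geq\frac{f(x')-f(x)}{x'-x}\geq\psi'(x'-t(x')).\]
Therefore $t(x')-t(x)\leq x'-x$. If $x'-x<1$, this forces $t(x')\leq t(x)$. So $t$ is nonincreasing beyond $x_0$, contrary to $t(x)\to\infty$. This proves our claim.

Thus $f$ has $\ell$ disjoint dents. Adding a constant to a function does not change depths. So by (\ref{limit}), the function $\log A_d(n,\cdot)$ has $\ell$ disjoint dents whose depths are at least a fixed positive multiple of $n$, a contradiction.
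\end{proof}

Putting the two ranges together gives our main theorem.

\begin{theorem}\label{main}
There is a constant $c>0$ so that the following hold for all sufficiently large $n$.
\begin{itemize}
\item If $2\leq d\leq cn$, then the sequence $A_d(n,k)$ is not log-concave. Moreover, any log-concave sequence dominating it exceeds it by a factor of at least $e^{cn}$ at some $k$ with $A_d(n,k)>0$.
\item If $n-cn/\log^2n\leq d\leq n-1$, then the sequence $A_d(n,k)$ is log-concave.
\end{itemize}
\end{theorem}
\begin{proof}
The first statement is the case $\ell=1$ of Theorem~\ref{dents}. If the second one failed for every $c>0$, then there would be non-log-concave sequences with $n\to\infty$ and $n-d=o(n/\log^2n)$. This is ruled out by Theorem~\ref{large}.
\end{proof}

\end{document}
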